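\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\px}{\partial_x}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf The sharp well-posedness threshold for a shallow water type equation on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

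\begin{document}
\maketitle

\noindent{\bf Abstract.} We determine the Sobolev spaces in which the equation
\[
u_t+\px^3u+\tfrac12\px(u^2)+\px(1-\px^2)^{-1}\big[u^2+\tfrac12u_x^2\big]=0
\]
is well-posed on the circle. It is globally well-posed in $H^s$ for every $s\ge\frac13$, with no restriction on the size or the mean of the data. It is ill-posed for every $s<\frac13$: there are arbitrarily small data from which two different limits of smooth solutions emanate. For $\frac13\le s<\frac12$ the solution map is not uniformly continuous. These results correct the small data local well-posedness for $\frac16<s<\frac12$ stated by Yan, Li, Zhai and Zhang. The proofs use a normal form whose remainder gains one third of a derivative in $H^{1/3}$, and an infinite chain of unstable six-wave resonances.

\section{Introduction}

We study real-valued solutions of the Cauchy problem
\begin{align}
&u_t+\px^3u+\tfrac12\px(u^2)+\px(1-\px^2)^{-1}\big[u^2+\tfrac12u_x^2\big]=0,\label{eq}\\
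&u(x,0)=\varphi(x),\qquad x\in\T=\mathbb R/2\pi\lambda\Z,\quad\lambda\ge1.\label{data}
\end{align}
Without the term $\px^3u$, (\ref{eq}) is the Camassa--Holm equation \cite{CH,FF}. Without the nonlocal term it is the KdV equation. After the work of Bourgain \cite{B}, Kenig, Ponce and Vega \cite{KPV} proved that the periodic KdV equation is locally well-posed in $H^s$ for $s\ge-\frac12$, and Colliander et al.\ \cite{CKSTT} made this result global. The sharp index is $-1$, by the results of Kappeler and Topalov \cite{KT1} and Molinet \cite{M}.

At high frequency (\ref{eq}) turns out to be closer to the periodic modified KdV equation. Takaoka and Tsutsumi \cite{TT} solved that equation for $s>\frac38$ by using a smoothing effect for the moduli of the Fourier coefficients. Nakanishi, Takaoka and Tsutsumi \cite{NTT} reached $s>\frac13$, and Molinet, Pilod and Vento \cite{MPV} reached $s=\frac13$. Complete integrability gives well-posedness of the defocusing equation down to $L^2$ \cite{KT2}.

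For (\ref{eq}), Himonas and Misio\l ek \cite{HM1,HM2} and Gorsky \cite{Go} proved local well-posedness for $s\ge\frac12$, with small data at the endpoint. Global well-posedness in $H^1$ is due to Himonas and Misio\l ek, and Li and Yang \cite{LY} extended it to $s>\frac23$. Gorsky showed that the standard bilinear estimates fail for $s<\frac12$. Yan, Li, Zhai and Zhang \cite[Theorem 1.2]{YLZZ} then stated local well-posedness for small data of mean zero and $\frac16<s<\frac12$, by a contraction argument in modified Bourgain spaces, and raised the question of the optimal index.

We show that the optimal index is $\frac13$. For $\frac13\le s<\frac12$ we obtain the conclusion of \cite{YLZZ} for all data and all times. For $\frac16<s<\frac13$ that conclusion is false; Remark 1 locates the error.

We now fix some notation. The symbol $\int f$ denotes the mean of $f$ over $\T$, and $f^\circ=f-\int f$. We write $f=\sum f_ke^{ikx}$ and $\jb k=(1+k^2)^{1/2}$. The operator $\px^{-1}$ annihilates constants, and $P_{\le N}$, $P_{>N}$, $P_\Sigma$ are sharp Fourier projections. We put
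\[
L=\partial_t+\px^3,\quad K=(1-\px^2)^{-1},\quad K_j=\frac1{1+j^2},\quad \cN(u)=uu_x+\px K\big(u^2+\tfrac12u_x^2\big),
\]
so that (\ref{eq}) reads $Lu+\cN(u)=0$. Throughout, $s_0=0.3$, and $B_R$ is the ball of radius $R$ in the real space $H^{s_0}$. For two functions $u,\tilde u$ and any quantity $X$ we write $\delta X=X(\tilde u)-X(u)$.

Smooth data give global smooth solutions (Lemma \ref{smooth}). As in \cite{KT1,KT2}, well-posedness in $H^s$ means that this flow extends continuously to $H^s$. Our results are the following.

\begin{Theorem}\label{T1}
Let $\frac13\le s<\frac12$ and $T>0$. On the smooth data of mean zero in any neighbourhood of $0$ in $H^s(\T)$, the map $\varphi\mapsto u\in C([0,T];H^s)$ is not uniformly continuous.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $s\ge\frac13$. Then (\ref{eq})--(\ref{data}) is globally well-posed in $H^s(\T)$. That is, for every $T>0$ the map $\varphi\mapsto u$ has a unique continuous extension $H^s\to C([-T,T];H^s)$. The extension is bounded on bounded sets.
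\end{Theorem}

\begin{Theorem}\label{T3}
Let $s<\frac13$. Every neighbourhood of $0$ in $H^s(\T)$ contains a function $\varphi$ with the following property. There are two sequences of smooth data of mean zero, both converging to $\varphi$ in $H^s$, whose solutions converge in $C([0,1];H^s)$ to limits that differ on $[0,T]$ for every $T\in(0,1]$. In particular, for no $T>0$ does the solution map extend continuously from a neighbourhood of $0$ in $H^s$ to $\mathcal D'((0,T)\times\T)$.
\end{Theorem}

\begin{Remark}
Theorems \ref{T1} and \ref{T3} exclude a contraction argument for every $s<\frac12$. The argument of \cite{YLZZ} uses the estimate $\|\Lambda^{-1}\px(u_1u_2)\|_{Z^s}\le C\|u_1\|_{Z^s}\|u_2\|_{Z^s}$, stated there as Lemma 3.4 without a separate proof. In the notation of that paper, let $u_1,u_2$ have as space-time Fourier transforms the indicators of
\[
\{k=1,\ |\tau-3N^2-3N-1|\le1\}\quad\text{and}\quad\{k=N,\ |\tau-N^3|\le1\}.
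\]
Their norms are of size $N^{2s}$ and $N^s$, while the left side is of size $N^{1+s}$. So the estimate fails for $s<\frac12$.
\end{Remark}

\begin{Remark}
The term $u_x^2$ has no meaning for $u\in H^{1/3}$. After the change of unknown in Lemma \ref{change}, however, the equation takes the form (\ref{veq}), which makes sense in $H^{s_0}$. The solutions in Theorems \ref{T2} and \ref{T3} satisfy (\ref{veq}) in the sense of distributions.
\end{Remark}

\begin{Remark}
The normal form follows the method of \cite{Sh,BIT}. The use of the actions $k|u_k|^2$ and of a phase depending on the data comes from \cite{TT,NTT,MPV}. The global bound is a version of the $I$-method \cite{CKSTT}, with a family of rational weights as in \cite{KVZ}. The resonant set of four modes in Section 6, and its reduction to a pendulum, were used by Gr\'ebert and Thomann \cite{GT} for the quintic Schr\"odinger equation. The idea that instabilities at infinitely many scales can destroy uniqueness goes back to Lorenz \cite{Lo}; see \cite{MR} for a solvable model.
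\end{Remark}

\begin{Remark}
We write the proofs for $\lambda=1$. For other periods only the constants change in Sections 2, 3 and 5. In Sections 4 and 6 one multiplies all frequencies by a fixed $k_0\in\lambda^{-1}\Z$ with $k_0\ge1$, so that $K_j$ becomes $(1+k_0^2j^2)^{-1}$. The sign conditions needed there follow from
\begin{equation}\label{Kineq}
K_1\ge\tfrac52K_2,\qquad K_2>K_3>K_4>0,
\end{equation}
which hold for every $k_0\ge1$.
\end{Remark}

Section 2 contains the change of unknown, and Section 3 the multilinear estimates that give the normal form. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6.

\section{Preliminaries}

We shall often use the identity
\begin{equation}\label{Leib}
L(fg)=fLg+gLf+3\px(f_xg_x)
\end{equation}
and the product rules
\begin{equation}\label{prod}
H^a\cdot H^b\subset H^{a+b-1/2}\ \ (a,b<\tfrac12,\ a+b>0),\qquad H^a\cdot H^b\subset H^b\ \ (a>\tfrac12,\ |b|\le a).
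\end{equation}

\begin{Lemma}\label{smooth}
For $\varphi\in C^\infty(\T)$ there is a unique global smooth solution. It depends continuously on $\varphi$ in $C^\infty$, and $\int u$ is conserved.
\end{Lemma}

\begin{proof}
The classical energy method gives a local solution, which continues as long as $\|u\|_{W^{1,\infty}}$ is bounded. The quantities $\int u$, $\int(u^2+u_x^2)$ and $\int(u_x^2+u_{xx}^2-u^3-uu_x^2)$ are conserved, and they bound $\|u\|_{H^2}$.
\end{proof}

Fix $R\ge1$. We say that a function $\mathcal F$ of $v$ belongs to $\A^\sigma$ if
\[
\mathcal F(v)_k=\sum_{n\ge1}\ \sum_{k_1+\dots+k_n=k}c_n(k_1,\dots,k_n)\,v_{k_1}\cdots v_{k_n},
\]
where the $n$-linear operator with symbol $|c_n|$ maps $(H^{s_0})^n$ to $H^\sigma$ with norm $C_n$, and $\sum C_n(4R)^n<\infty$. All our multilinear estimates, including (\ref{prod}), use only the moduli of symbols and of Fourier coefficients. They can therefore be applied to elements of these classes. A \emph{weight} is an even function $\fm\ge1$ on $\Z$ with $\fm(k+k')\le\fm(k)+\fm(k')$; it acts as a Fourier multiplier.

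\begin{Lemma}\label{class}
Let $\mathcal F\in\A^\sigma$. Then $\mathcal F:B_{2R}\to H^\sigma$ is bounded, together with its first two derivatives. For every weight $\fm$ and every $r\ge0$,
\[
\|\fm^r\mathcal F(v)\|_{H^\sigma}\le C_r\|\fm^rv\|_{H^{s_0}},\qquad v\in B_{2R},
\]
with $C_r$ independent of $\fm$. If $\mathcal F$ has no linear term, the right side may be multiplied by $\|v\|_{H^{s_0}}$.
\end{Lemma}

\begin{proof}
Sum the series, using $\fm(k_1+\dots+k_n)^r\le n^r\sum_i\fm(k_i)^r$.
\end{proof}

The next lemma removes the interactions of two high frequencies in $u_x^2$. For $\kappa\ge1$ let $I=(1-\kappa^{-2}\px^2)^{-1}$ and $\chi=1-I$. To a function $v$ we associate
\[
G=Iv,\qquad h=\chi v=-\kappa^{-2}G_{xx},\qquad b=\tfrac16K(h^2),\qquad u=v-b,\qquad p=G-b=u-h,
\]
the operator $\cT f=\frac13K(h\,\chi f)$, and
\begin{equation}\label{F}
\begin{gathered}
F=(1-\cT)^{-1}\big(F_0-\cT(uv_x)\big),\\
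F_0=hG_x+pb_x-K(hp_x)-\px K\big(u^2+\tfrac12p_x^2-hp_{xx}\big).
\end{gathered}
\end{equation}

\begin{Lemma}\label{change}
There is $\delta_0>0$, independent of $\kappa$, with the following properties.

(a) If $\|\chi u\|_{L^2}\le\delta_0$, there is a unique $v$ with $u=v-b$ and $\|v-u\|_{H^1}\le\delta_0$. It is smooth in $(x,t)$ if $u$ is.

(b) For smooth $v$ with $\|h\|_{L^2}\le2\delta_0$,
\begin{equation}\label{ident}
Lu+\cN(u)=(1-\cT)(Lv+uv_x-F).
\end{equation}
Thus (\ref{eq}) is equivalent to
\begin{equation}\label{veq}
Lv=-uv_x+F.
\end{equation}

(c) If $\kappa$ is large in terms of $R$, then (a) applies to all $u\in B_R$, and $uv_x\in\A^{-0.9}$, $F-hG_x\in\A^{0.9}$.
\end{Lemma}

\begin{proof}
Since $K:L^1\to H^1$, the map $v\mapsto u+b(v)$ is a contraction on the set in (a), and $\cT$ has small norm on $H^\sigma$ for $0\le\sigma\le1$. Smoothness follows from the smoothing property of $K$ and the implicit function theorem.

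By (\ref{Leib}), $Lb=\cT Lv+\frac12\px K(h_x^2)$. As $u=h+p$, this gives
\[
Lu+\cN(u)=(1-\cT)Lv+uv_x-ub_x+\px K\big(u^2+\tfrac12p_x^2\big)+\px K(h_xp_x).
\]
Now $\px K(h_xp_x)=-hp_x+K(hp_x)-\px K(hp_{xx})$ and $ub_x+hp_x=hG_x+pb_x$. Hence the right side equals $(1-\cT)Lv+uv_x-F_0$, which is (\ref{ident}).

For (c), note that $\|\chi v\|_{L^2}\le\kappa^{-s_0}\|v\|_{H^{s_0}}$. So (a) applies, and the Neumann series for $(1-\cT)^{-1}$ preserves $\A^{0.9}$. By (\ref{prod}), $h^2\in\A^{0.1}$, $h^3\in\A^{-0.1}$, $G,b,p\in\A^{2.1}$, and $uv_x=\frac12\px(v^2)-bv_x\in\A^{-0.9}$. It follows that $F_0-hG_x$ and $\cT(hG_x)$ lie in $\A^{0.9}$. Finally put $\cC=uG_x-I(uv_x)\in\A^{0.3}$. Then $\chi(uv_x)=uh_x+\cC$, and
\begin{equation}\label{Tuv}
3\cT(uv_x)=K\big[\tfrac13\px(h^3)+\tfrac12\px(ph^2)-\tfrac12p_xh^2+h\cC\big]\in\A^{0.9}.\qedhere
\end{equation}
\end{proof}

\section{Multilinear estimates}

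Fix $R$, and fix $\kappa$ as in Lemma \ref{change}(c). Let $u$ be a smooth solution with values in $B_R$. Put
\[
c_0=\int u,\qquad L_0=L+c_0\px,\qquad V=v^\circ,\qquad\beta=b^\circ .
\]
We write $X\equiv Y$ if $X-Y\in\A^{0.7}$. Identity (\ref{Leib}) also holds for $L_0$. More generally, let $B$ be a multilinear operator with symbol $a/(i\Omega)$, where $\Omega=k^3-\sum k_i^3$ and $k=\sum k_i$. Then
\begin{equation}\label{NF}
L_0B(f_1,\dots,f_n)=-B_a(f_1,\dots,f_n)+\sum_iB(f_1,\dots,L_0f_i,\dots,f_n),
\end{equation}
where $B_a$ has symbol $a$. For $n=3$ we have $\Omega=3(k_1+k_2)(k_1+k_3)(k_2+k_3)$.

\begin{Lemma}\label{Lw}
There is $w$ with $w-V\in\A^{1.3}$ and $L_0w\equiv\beta w_x$.
\end{Lemma}

\begin{proof}
Since $u-c_0=V-\beta$, Lemma \ref{change} gives
\[
L_0V=-VV_x+\beta V_x+VG_x\pmod{\A^{0.9}}.
\]
In particular $L_0V,L_0h\in\A^{-0.9}$ and $L_0G\in\A^{1.1}$. The function $\Phi=\px^{-1}V$ satisfies $L_0\Phi=-\frac12V^2+\beta V$ modulo $\A^{1.3}$. Put
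\[
w_1=V+\tfrac16\Phi^2-\tfrac13\px^{-1}(G\Phi).
\]
By (\ref{Leib}), $L_0w_1\equiv\beta V_x+\frac13\Phi L_0\Phi$. Also $\beta\px w_1\equiv\beta V_x+\frac13\beta\Phi V$. Hence
\[
L_0w_1\equiv\beta\px w_1-\tfrac16\Phi V^2 .
\]

Let $k_1$ be the frequency of $\Phi$ in the last term. The part $|k_1|\ge|k|/100$ is bounded by $\jb k^{-1}$ times a product of three elements of $H^{0.3}$, so it lies in $\A^{0.9}$. Suppose $|k_1|<|k|/100$. The resonant terms $k_2=-k_1$ and $k_3=-k_1$ cancel, because $|V_{k_1}|^2/k_1$ is odd in $k_1$. For the other terms $|\Omega|\gtrsim|k|\max_i|k_i|$. We remove them by (\ref{NF}), using an operator $B_1$ whose symbol is $O\big((|k_1||k|\max_i|k_i|)^{-1}\big)$.

By (\ref{prod}), $B_1(V,V,V)\in\A^{2.1}$. If one input is replaced by $L_0V\in\A^{-0.9}$, the factor $(\max|k_i|)^{-1}$ raises that input to $H^{0.1}$, and the result lies in $\A^{0.9}$. So $w=w_1+B_1(V,V,V)$ has the required properties.
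\end{proof}

From now on $j=k_1+k_2$ and $k=k_1+k_2+k_3$. Define
\[
\Pi(f,g,w)_k=\frac i6\sum_{(*)}K_j\,k_3\,f_{k_1}g_{k_2}w_{k_3},\qquad(*):\quad 0<|j|\le\frac{|k|}{100},\quad\max(|k_1|,|k_2|)>\frac{|k|}{10}.
\]
In this region all $|k_i|\ge|k|/20$, $|k_1|\sim|k_2|$ and $|k_3|\sim|k|$. The Cauchy--Schwarz inequality in $k_1$ and Young's inequality in $j$ give
\begin{equation}\label{Pi}
\Pi:H^a\times H^b\times H^c\to H^{a+b+c-1}\qquad(a+b\ge0).
\end{equation}

\begin{Lemma}\label{Lz}
There is $z$ with $z-V\in\A^{1.3}$ and $L_0z\equiv\Pi(z,z,z)$.
\end{Lemma}

\begin{proof}
For a given output frequency $k\ne0$ put
\[
h'=P_{\le|k|/10}h,\qquad\beta'=\tfrac16K(h'^2)^\circ,\qquad q=\px^{-1}\beta'.
\]
The Cauchy--Schwarz inequality and (\ref{Leib}) give
\begin{equation}\label{aux}
\begin{gathered}
\sum_{k_1+k_2=j}|(L_0h')_{k_1}h'_{k_2}|\lesssim|k|^{0.6}\jb j^{0.3},\qquad\sum_{k_1+k_2=j}|k_1k_2h'_{k_1}h'_{k_2}|\lesssim|k|^{1.4},\\
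|(\beta-\beta')_j|\lesssim|k|^{-0.6}\jb j^{-1.7},\qquad|(L_0q)_j|\lesssim|k|^{1.4}\jb j^{-2}.
\end{gathered}
\end{equation}
Convolution with $\jb j^{-1.7}$ is bounded on $H^{0.3}$.

We first remove $(\beta'w_x)_k$. Let $B_2$ be the trilinear operator with symbol
\begin{equation}\label{sym}
\frac{K_j\,k_3}{18\,j\,(k-k_1)(k-k_2)}
\end{equation}
on the set $j\ne0$, $|k_1|,|k_2|\le|k|/10$. The symbol is $O(\jb j^{-3}|k|^{-1})$ there. Thus $B_2(h,h,w)\in\A^{1.3}$, and $B_2(L_0h,h,w)\in\A^{0.7}$ by the first bound in (\ref{aux}). By (\ref{NF}),
\[
\big(L_0B_2(h,h,w)\big)_k\equiv-(\beta'w_x)_k+B_2(h,h,\beta w_x)_k .
\]
Since $(k-k_1)(k-k_2)=kk_3+k_1k_2$, the symbol (\ref{sym}) equals $K_j/(18jk)+O(\jb j^{-3}|k_1k_2||k|^{-3})$. We have $\beta w_x\in\A^{-0.7}$, so by the second bound in (\ref{aux}) the error contributes an element of $\A^{0.9}$. Therefore
\[
B_2(h,h,\beta w_x)_k\equiv\frac i{3k}(q\beta w_x)_k\equiv-\tfrac13(q\beta w)_k\equiv-\tfrac13(q\beta'w)_k=-\tfrac16\big((q^2)_xw\big)_k,
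\]
where the third step uses the third bound in (\ref{aux}).

To remove this last term put $(B_3)_k=-\frac1{18}k^{-2}(q^2w)_k$, which lies in $\A^{2.3}$. By (\ref{Leib}),
\[
(L_0B_3)_k=\tfrac16\big((q^2)_xw\big)_k+\frac i{6k}\big((q^2)_{xx}w\big)_k-\frac1{18k^2}\big(q^2L_0w+wL_0(q^2)\big)_k .
\]
The last two terms lie in $\A^{0.9}$, by (\ref{prod}) and the fourth bound in (\ref{aux}).

Thus $z=w+B_2(h,h,w)+B_3$ satisfies $(L_0z)_k\equiv((\beta-\beta')w_x)_k$. Where $|j|>|k|/100$ we have $K_j|k_3|\lesssim\jb k^{-1}$, so that part lies in $\A^{0.9}$. What remains is $\Pi(h,h,w)$. Since $h-z$ and $w-z$ lie in $\A^{1.3}$, (\ref{Pi}) allows us to replace $h$ and $w$ by $z$.
\end{proof}

For real $y$ define the actions and the frequency shifts
\begin{equation}\label{omega}
J_k=k|y_k|^2,\qquad\omega_k=\frac13\sum_{0<|j|\le|k|/100}K_jJ_{k-j}.
\end{equation}
The resonant part of $\Pi(y)=\Pi(y,y,y)$, in which $k_1=k$ or $k_2=k$, is $\Pi^r(y)_k=i\omega_ky_k$. Let $B_4$ have the symbol (\ref{sym}) on the nonresonant part of $(*)$. As $(k-k_1)+(k-k_2)=2k-j$, this symbol is $O(\jb j^{-3})$. Hence
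\begin{equation}\label{B4}
B_4:H^a\times H^b\times H^c\to H^{a+b+c}\qquad(a+b\ge0).
\end{equation}
Write $B_4(y)=B_4(y,y,y)$, and define the quintic map
\[
Q(y)=DB_4(y)[\Pi(y)]-D\Pi^r(y)[B_4(y)].
\]
The coefficient $Q_k$ involves only frequencies of modulus at least $|k|/400$. By (\ref{Pi}) and (\ref{B4}), as a multilinear operator
\begin{equation}\label{Q}
Q:H^{a_1}\times\dots\times H^{a_5}\to H^{a_1+\dots+a_5-1}\qquad(a_i\ge s_0).
\end{equation}

\begin{Lemma}\label{main}
There is a map $u\mapsto y=\Psi(u)$ on $B_R$, with $y$ real, having the following properties.

(a) $y-v\in\A^{0.9}$, and it has no linear term. The map $\Psi-\mathrm{id}:B_R\to H^{0.9}$ and its derivative are bounded and Lipschitz. For $s_0\le s\le0.7$ we have $\|\delta y\|_{H^s}\sim\|\delta u\|_{H^s}$.

(b) If $u$ is smooth with values in $B_R$ and $Lu+\cN(u)=f$, then
\begin{equation}\label{yeq}
\dot y_k=i(k^3-c_0k+\omega_k)y_k+\cR_k+(D\Psi(u)f)_k,\qquad\cR=Q(y)+E,\quad E\in\A^{0.7}.
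\end{equation}
\end{Lemma}

\begin{proof}
Let first $f=0$, and put $y^*=z+B_4(z)$. Then $y^*-z\in\A^{0.9}$. By Lemma \ref{Lz}, (\ref{NF}) and (\ref{B4}),
\[
L_0y^*\equiv\Pi^r(z)+DB_4(z)[\Pi(z)].
\]
Substitute $z=y^*-B_4(z)$. By (\ref{Pi})--(\ref{Q}), all terms of degree at least seven lie in $\A^{1.1}$. So $L_0y^*\equiv\Pi^r(y^*)+Q(y^*)$.

Now put $y=v+P_{>k_*}(y^*-v)$. For $k_*$ large, $y-v$ has Lipschitz constant at most $\frac12$ from $H^{s_0}$ to $H^{0.7}$. The same is true of $b$, and (a) follows. The replacement of $y^*$ by $y$ affects only the finitely many equations with $|k|\le400k_*$, and we put the differences into $E$.

This proves (\ref{yeq}) for $f=0$. In other words, it computes $D\Psi(u)$ applied to the vector field of (\ref{eq}) at every smooth $u\in B_R$. The case $f\neq0$ follows by the chain rule.
\end{proof}

In particular, for $s_0\le s\le\frac13$, the remainder $\cR$ is bounded and Lipschitz from bounded subsets of $H^s$ into $H^{5s-1}$. For solutions of (\ref{eq}) we have
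\begin{equation}\label{Jeq}
\big||y_k(t)|-|y_k(0)|\big|\le\int_0^t|\cR_k|\,dt',\qquad\dot J_k=2k\Re(\bar y_k\cR_k).
\end{equation}
The second formula explains the index $\frac13$: we have $|\dot J_k|\lesssim\jb k^{2-6s}$.

\begin{Lemma}\label{persist}
(a) Let $s\ge s_0$, and let $u$ be a smooth solution with values in $B_R$ on $[0,T]$. Then
\[
\|u(t)\|_{H^s}+\big\|\jb k^{s+1/5}\big(|u_k(t)|-|\varphi_k|\big)\big\|_{\ell^2}\le C(R,T,s)\|\varphi\|_{H^s}.
\]
If the data of such solutions lie in a compact subset of $H^s$, then the solutions form a precompact subset of $C([0,T];H^s)$.

(b) Let $R=1$ and $r\ge0$. If $\varphi$ is smooth and $\|\varphi\|_{H^{s_0}}$ is small in terms of $r$, then $u$ stays in $B_1$ on $[0,1]$, and for every weight $\fm$,
\[
\|\fm^ru(t)\|_{H^{s_0}}+\|\fm^rv(t)\|_{H^{s_0}}\le C_r\|\fm^r\varphi\|_{H^{s_0}}.
\]
\end{Lemma}

\begin{proof}
We have $\cR\in\A^{0.5}$. Lemma \ref{class} with $\fm=1+|k|$ gives
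\[
\|u-v\|_{H^{s+0.6}}+\|y-v\|_{H^{s+0.6}}+\|\cR\|_{H^{s+0.2}}\lesssim\|v\|_{H^s}.
\]
By interpolation and Lemma \ref{main}(a), the $H^s$ norms of $u,v,y$ are comparable. The bound in (a) follows from (\ref{Jeq}) and Gronwall's inequality. It shows that the high frequency tails are uniformly small when the data lie in a compact set. Each Fourier coefficient is equicontinuous in time by (\ref{veq}). This gives the compactness.

In (b), the solution stays small by (a) and continuity. Since $u-v$ and $y-v$ have no linear terms, Lemma \ref{class} shows that the weighted norms of $u,v,y$ are comparable. We conclude by (\ref{Jeq}) as before.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $\alpha>0$ be small and let
\[
\varphi=2\alpha N^{-s}\big(\cos Nx+\cos(N+1)x\big).
\]
By Lemma \ref{persist} the solution is bounded in $H^{1/3}$ on $[0,1]$. So $\cR$ is bounded in $H^{2/3}$, and $|\dot J_k|\lesssim1$. Since $y_k=u_k+O(\jb k^{-0.9})$, (\ref{omega}) gives $\omega_N(t)=\frac16\alpha^2N^{1-2s}+O(1)$. By (\ref{yeq}),
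\[
u_N(t)=\alpha N^{-s}\exp\Big(it\big(N^3+\tfrac16\alpha^2N^{1-2s}+O(1)\big)\Big)+O(N^{-2/3}).
\]
Define $\tilde\varphi$ in the same way with $\tilde\alpha=\alpha+1/\log N$. Then $\|\delta\varphi\|_{H^s}\to0$ as $N\to\infty$. The times $t_N=6\pi N^{2s-1}/(\tilde\alpha^2-\alpha^2)$ tend to $0$, and $N^s|\delta u_N(t_N)|\to2\alpha$. \qed

\section{Proof of Theorem \ref{T2}}

We first bound large solutions for all time. Put
\[
\|f\|_\kappa^2=\sum_k\frac{1+k^2}{1+k^2/\kappa^2}|f_k|^2 .
\]

\begin{Lemma}\label{global}
Let $s_0<s\le\frac13$ and $T>0$. Every smooth solution satisfies
\[
\sup_{0\le t\le T}\|u(t)\|_{H^{s_0}}\le C(s,T,\|\varphi\|_{H^s}).
\]
\end{Lemma}

\begin{proof}
Let $M_0=\|\varphi\|_{H^s}+1$, so that $\|\varphi\|_\kappa\le M_0\kappa^{1-s}$ for all $\kappa\ge1$. Assume that on a subinterval $[0,T']$ of $[0,T]$
\begin{equation}\label{boot}
\|u(t)\|_\kappa\le2M_0\kappa^{1-s}\qquad\text{for all }\kappa\ge\kappa_0 .
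\end{equation}
We shall improve $2$ to $\frac32$ when $\kappa_0=\kappa_0(s,M_0,T)$ is large. By continuity (\ref{boot}) then holds on $[0,T]$, and the lemma follows by summing over dyadic $\kappa$.

Fix $\kappa\ge\kappa_0$, put $\varrho=\kappa^{1-s}$, and apply Lemma \ref{change}(a),(b) with this $\kappa$. Constants may depend on $M_0$ and $s$ but not on $\kappa$, and $\|\cdot\|_q$ is the norm of $L^q$. From (\ref{boot}) and Bernstein's inequality,
\begin{gather*}
\|h\|_2\lesssim\kappa^{-s},\quad\|h\|_4\lesssim\kappa^{1/4-s},\quad\|b\|_{W^{1,\infty}}\lesssim\kappa^{-2s},\quad\|b_{xx}\|_2\lesssim\kappa^{1/2-2s},\quad\|p_{xx}\|_2\lesssim\kappa\varrho,\\
\|G\|_{H^1}+\|p\|_{H^1}\lesssim\varrho,\qquad\|G_x\|_q+\|p_x\|_q\lesssim\varrho\kappa^{1/2-1/q}\quad(2\le q\le\infty).
\end{gather*}

\emph{Step 1: the remainders.} Substituting $v=G-\kappa^{-2}G_{xx}$ in $\cC=uG_x-I(uv_x)$, we find
\[
\cC=-\kappa^{-2}I(u_{xx}G_x+2u_xG_{xx})=-I\big[\kappa^{-2}\px(p_xG_x)-p_xh+\kappa^{-2}\px^2(hG_x)+hh_x\big].
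\]
Hence $\|\cC\|_2\lesssim\varrho^2\kappa^{-1/2}$. We also have the elementary bounds
\begin{gather*}
\|f\|_\kappa\le\min(\|f\|_{H^1},\kappa\|f\|_2),\qquad\|Kf\|_\kappa\lesssim\|f\|_1,\qquad\|\px Kf\|_\kappa\lesssim\kappa^{1/2}\|f\|_1,\\
\|If\|_{H^1}+\kappa\|\chi f\|_2\le2\|f\|_\kappa .
\end{gather*}
Applied to (\ref{F}) and (\ref{Tuv}), they give $\|F\|_\kappa\lesssim\varrho^2\kappa^{1/2}$. Thus
\begin{equation}\label{LhLG}
\begin{gathered}
Lh=-uh_x-\cC+\chi F,\qquad LG=-uG_x+\cC+IF,\\
\|\cC\|_2+\|\chi F\|_2\lesssim\varrho^2\kappa^{-1/2},\qquad\|IF\|_{H^1}\lesssim\varrho^2\kappa^{1/2}.
\end{gathered}
\end{equation}

\emph{Step 2: the energy identity.} Call a term \emph{small} if it is $O(\varrho^2\kappa^{1/2-2s})$. The basic small terms are
\begin{equation}\label{small}
\int G_xh^3\qquad\text{and}\qquad\int fg_xh^2\quad(f,g\in\{G,p\}).
\end{equation}
Write $[f]=Gf_x-G_xf$. We have $(1-\px^2)\cN(u)=u(u-u_{xx})_x+2u_x(u-u_{xx})$ and $b-b_{xx}=\frac16h^2$. Therefore
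\begin{align*}
\frac12\frac d{dt}\|v\|_\kappa^2&=-\int(u-u_{xx})[u]-\frac12\int G_xh_x^2+\frac13\int GhLh\\
&=-\int(v-v_{xx})[v]-\frac12\int G_xh_x^2+\int(v-v_{xx})[b]+\frac16\int h^2[u]+\frac13\int GhLh .
\end{align*}
The last two terms are small: insert $u=h+p$ and (\ref{LhLG}), and integrate by parts to reach (\ref{small}). For the others we use
\[
\int(v-v_{xx})[f]=\int v[f]+\int v_x(Gf_{xx}-G_{xx}f).
\]
Take $f=b$. The terms $\int v[b]$ and $\int G_xGb_{xx}$ are small. So are
\[
\int h_xGb_{xx}=-\int h(Gb)_x+\frac1{18}\int G_xh^3,\qquad\int v_xG_{xx}b=-\frac12\int b_x(G_x^2-\kappa^2h^2).
\]
Take $f=v$. The term $\int v[v]=-\frac32\int G_x(2Gh+h^2)$ is small. Using $v=G+h$ and $G_{xx}=-\kappa^2h$, we compute
\[
\int v_x(Gv_{xx}-G_{xx}v)=-\frac32\kappa^2\int G_xh^2-\frac12\int G_xh_x^2 .
\]
The terms containing $h_x^2$ cancel, and
\begin{equation}\label{en}
\frac d{dt}\|v\|_\kappa^2=3\kappa^2\int G_xh^2+\text{small}.
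\end{equation}

\emph{Step 3: the correction.} Integration by parts gives
\[
\frac d{dt}\,\kappa^{-2}\int GG_x^2=-3\kappa^2\int G_xh^2-\int Z\,LG,\qquad Z=\kappa^{-2}(G_x^2+2GG_{xx}).
\]
We have $Z=\kappa^{-2}G_x^2-2Gh=\kappa^{-2}(2\px(GG_x)-G_x^2)$. So $\|Z\|_2\lesssim\varrho\kappa^{-s}$ and $\|Z\|_{H^{-1}}\lesssim\varrho^2\kappa^{-2}$. By (\ref{LhLG}), the contributions of $\cC$ and $IF$ to $\int Z\,LG$ are small. The remaining contribution is, up to sign,
\[
\int uG_xZ=-\kappa^{-2}\int p_xGG_x^2+\kappa^{-2}\int hG_x^3-2\int GG_xh^2,
\]
which is small too. By (\ref{en}), the derivative of $\|v\|_\kappa^2+\kappa^{-2}\int GG_x^2$ is small. Since $|\kappa^{-2}\int GG_x^2|\lesssim\varrho^2\kappa^{-1}$ and $\|v-u\|_\kappa\lesssim1$, we obtain
\[
\|u(t)\|_\kappa^2\le\varrho^2\big(M_0^2+C(1+T)\kappa^{1/2-2s}\big).
\]
As $s>\frac14$, this improves (\ref{boot}) for large $\kappa_0$.
\end{proof}

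\begin{proof}[Proof of Theorem \ref{T2}]
By the symmetry $u(x,t)\mapsto u(-x,-t)$ it suffices to consider $[0,T]$. Take a sequence of smooth data converging in $H^s$. By Lemmas \ref{global} and \ref{persist}, the solutions stay in some $B_R$, obey the required bound, and are precompact in $C([0,T];H^s)$. It suffices to show that they form a Cauchy sequence in $C([0,T];H^{1/3})$. The existence, uniqueness and continuity of the extension then follow by density.

Let $u,\tilde u$ be two members of the sequence, and let $\Delta(t)=\|\delta y(t)\|_{H^{1/3}}$. The remainder $\cR$ is bounded and Lipschitz from bounded sets of $H^{1/3}$ to $H^{2/3}$. So (\ref{Jeq}) gives $\sup_k|\delta\dot J_k|\lesssim\Delta$, and by (\ref{omega})
\[
\sup_k\big|\delta\big(\omega_k(t)-\omega_k(0)\big)\big|\lesssim\int_0^t\Delta .
\]
Let $\gamma_k=k^3-c_0k+\omega_k(0)$ and $\Theta_k(t)=\gamma_kt+\int_0^t(\omega_k(t')-\omega_k(0))\,dt'$. Then
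\[
y_k(t)=e^{i\Theta_k(t)}y_k(0)+\int_0^te^{i(\Theta_k(t)-\Theta_k(t'))}\cR_k(t')\,dt'.
\]
Subtracting the two formulas, we get
\[
\Delta(t)\le\Delta(0)+\Big\|\jb k^{1/3}\min(2,T|\delta\gamma_k|)\Big(|y_k(0)|+\int_0^T|\cR_k|\,dt'\Big)\Big\|_{\ell^2}+C\int_0^t\Delta .
\]
Along the sequence, $\delta\gamma_k\to0$ for each $k$, and the expression in the inner parentheses stays in a compact subset of $H^{1/3}$. So the middle term tends to zero. Gronwall's inequality and Lemma \ref{main}(a) complete the proof.
\end{proof}

\section{Proof of Theorem \ref{T3}}

The data will consist of blocks of six Fourier modes at widely separated scales. Four modes in each block form a pendulum, which we balance at its unstable equilibrium. When one pendulum falls, it changes a resonant force acting on the next lower block, whose pendulum then falls as well. The sum of the falling times is finite.

We choose a large odd integer $A$, then $\epsilon>0$ small in terms of $A$, and then a large integer $n_0$. It suffices to prove the theorem for $s=\frac13-\epsilon$ with $\epsilon$ arbitrarily small. We take $R=1$ in Section 3, and put $\sigma=5s-1=\frac23-5\epsilon$ and
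\begin{gather*}
N_n=2^{A^n},\qquad d_n=(N_{n-1}/2)^{1/2},\qquad M_n=N_n/d_n,\\
\alpha_n=N_n^{-1/3+\epsilon/2},\qquad\alpha_n'=N_n^{-2/5},\qquad\eta_n=N_n^{-1/40}.
\end{gather*}
When $n$ is fixed we drop it from the notation and write $N_\pm=N_{n\pm1}$. The $n$th \emph{cluster} consists of the frequencies $N+a$ with $a\in\{-2,-1,1,2\}$, and the $n$th \emph{pair} consists of $M\pm d^2$. Together they form the $n$th \emph{block}. The opposite frequencies are always included, since our functions are real.

Let $(\ell_{-2},\ell_{-1},\ell_1,\ell_2)=(1,-2,2,-1)$. Let $\cK$ be the $4\times4$ matrix with entries $K_{a-a'}$ for $a\ne a'$ and zero diagonal. The vector $\cK\ell$ is odd in $a$, and by (\ref{Kineq})
\[
(\cK\ell)_1=K_3-2K_2-K_1<0,\qquad(\cK\ell)_{-2}=2K_3-2K_1-K_4<0 .
\]
Hence $\ell\cdot\cK\ell=4(\cK\ell)_1+2(\cK\ell)_{-2}<0$. The numbers $\varkappa_a=(\cK\ell)_a/(\ell\cdot\cK\ell)$ are odd in $a$, and $0<\varkappa_1<\frac14$.

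We now define the data. Put $\cJ_{M\pm d^2}=M\alpha'^2$ and $\cJ_{N\pm a}=N\alpha^2\pm x_a$ for $a=1,2$. Let
\[
\Omega_k=k^3+\tfrac13\sum K_{k-k'}\cJ_{k'},
\]
where $k'\ne k$ runs over the positive frequencies of the same cluster or pair. For $n=n_0,n_0+1,\dots$ in turn we choose $x_1,x_2$ so that
\begin{equation}\label{tune}
\sum_a\ell_a\Omega_{N+a}=0,\qquad\Omega_{M+d^2}-\Omega_{M-d^2}+\Omega_{N-1}-\Omega_{N+1}=\Omega_{N_--2}.
\end{equation}
For $n=n_0$ the last term is taken to be $0$. We have $\sum\ell_a(N+a)^3=-12$, and the cubic terms on the left of the second equation sum to $2d^6-2$. So (\ref{tune}) is a linear system for $x_1,x_2$ with right side $O(N_-^3)$. Its determinant is a nonzero multiple of $(K_1-K_3)^2-K_2K_4>0$. Hence $x_a=O(N_-^3)$.

Given $\bar n\ge n_0$ and parameters $|\xi_n|\le20\eta_n$, let $\varphi$ be the real trigonometric polynomial supported on the blocks $n_0\le n\le\bar n$ with
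\[
\varphi_k=(\cJ_k/k)^{1/2}e^{i\phi_k^0}\quad(k>0),\qquad\phi^0_{N+2}=-\xi_n,\quad\phi^0_{M+d^2}=-\frac\pi2,\quad\phi_k^0=0\ \text{otherwise}.
\]
Let also
\[
\tilde\varphi=\varphi-N_{\bar n}^{-600}\cos\big((N_{\bar n}-2)x\big).
\]
These data have mean zero, and their $H^s$ norms are $O(N_{n_0}^{-\epsilon/2})$. Let $u,\tilde u$ be the solutions on $[0,1]$, and $y=\Psi(u)$. By Lemmas \ref{main} and \ref{persist} and by (\ref{Jeq}),
\begin{equation}\label{apriori}
\|u\|_{H^s}+\|y\|_{H^s}+\big\|\jb k^\sigma(|y_k|-|\varphi_k|)\big\|_{\ell^2}+\big\|\jb k^\sigma(|u_k|-|\varphi_k|)\big\|_{\ell^2}\lesssim1,
\end{equation}
and likewise for $\tilde u$. In particular, $|y_k|=\alpha(1+O(N^{-1/4}))$ on the cluster and $|y_k|=\alpha'(1+O(N^{-1/4}))$ on the pair. For $k$ in a block let $\phi_k(t)$ be the continuous argument of $y_k$ that starts near $\phi_k^0$. Put
\[
\psi_a=y_{N+a},\qquad\cM=\psi_{-2}\psi_1^2\bar\psi_{-1}^2\bar\psi_2,\qquad\theta=\sum_a\ell_a\phi_{N+a}=\arg\cM .
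\]
By the \emph{linear frequency} of a monomial $\prod y_{k_i}$ we mean $\sum k_i^3$.

\begin{Lemma}\label{sextic}
Let $y^c$ be the part of $y$ in the cluster. Then
\[
2\Re\big(\bar\psi_aQ_{N+a}(y^c)\big)=-\frac{\tau N}{108}\,\ell_a\Im\cM+\mathcal P_a+\mathcal P_a',\qquad\tau=2(K_1^2-K_1K_2-K_2^2+K_2K_4)>0 .
\]
Here $\mathcal P_a$ and $\mathcal P'_a$ are real sextic polynomials in $\psi,\bar\psi$. The coefficients of $\mathcal P_a'$ are $O(1)$. Those of $\mathcal P_a$ are $O(N)$, and its monomials have linear frequency of modulus $\gtrsim N$.
\end{Lemma}

\begin{proof}
Up to relative errors $O(1/N)$ in the coefficients, the nonresonant part of $\Pi_{N+a}$ and the coefficient $(B_4)_{N+a}$ are
\[
\frac{iN}6\sum_{jj'\ne0}(K_j+K_{j'})\psi_{a-j}\psi_{a-j'}\bar\psi_{a-j-j'},\qquad\frac1{36}\sum_{jj'\ne0}\frac{K_j+K_{j'}}{jj'}\psi_{a-j}\psi_{a-j'}\bar\psi_{a-j-j'}.
\]
Every monomial of $\bar\psi_aQ_{N+a}$ has the form $\prod_{i=1}^3\psi_{p_i}\bar\psi_{q_i}$ with $\sum p_i=\sum q_i$. Its linear frequency is $3N\sum(p_i^2-q_i^2)+O(1)$. If $\sum p_i^2=\sum q_i^2$, the monomial is $\cM$, $\bar\cM$, or a product of factors $|\psi_{a'}|^2$. Monomials of the last kind do not contribute to the real part, because the coefficients of $Q$ are imaginary. The terms of $\bar\psi_aQ_{N+a}$ that involve $\Pi^r$ contain a factor $|\psi_{a'}|^2$, so they do not contribute to $\cM$ or $\bar\cM$.

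It remains to compute the coefficient of $\cM$ coming from $DB_4[\Pi-\Pi^r]$. Let $p=(-2,1,1)$ and $q=(-1,-1,2)$, and regard the six factors as labelled. The contributions correspond to the nine splittings into triples $\{p_k,q_m,q_n\}$ and $\{q_l,p_i,p_j\}$. For each splitting, $(p_k-q_m)(p_k-q_n)=(q_l-p_i)(q_l-p_j)$. Whichever triple contains the factor $\bar\psi_a$, the contribution is
\[
-\frac{iN}{54}\cdot\frac{(K_{p_k-q_m}+K_{p_k-q_n})(K_{q_l-p_i}+K_{q_l-p_j})}{(p_k-q_m)(p_k-q_n)}.
\]
The pairs $(p_k,q_l)=(-2,-1),(1,2),(-2,2),(1,-1)$ occur $2,2,1,4$ times. So the nine fractions sum to
\[
4\cdot\frac{2K_2(K_1+K_4)}4+4K_1^2+4\cdot\frac{(K_1+K_2)^2}{-2}=\tau,
\]
which is positive by (\ref{Kineq}). Removing the labels divides the result by $4/|\ell_a|$. Thus $\bar\psi_aQ_{N+a}$ contains $-\frac{i\tau N}{216}|\ell_a|\cM$ if $\ell_a<0$. By symmetry it contains $-\frac{i\tau N}{216}|\ell_a|\bar\cM$ if $\ell_a>0$. Taking real parts proves the lemma.
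\end{proof}

Let $\mathcal P^\flat_a$ be obtained from $\mathcal P_a$ by dividing each monomial by $i$ times its linear frequency. Define
\[
\hat J_a=J_{N+a}-(N+a)\mathcal P_a^\flat,\qquad\nu=\sum_a\ell_a\big[(N+a)^3+\tfrac13(\cK\hat J)_a\big],\qquad\mu^2=-\frac{\tau\,\ell\cdot\cK\ell}{324}N^2\alpha^6 .
\]
Note that $\mu=\mu_n\sim N^{3\epsilon/2}$.

\begin{Lemma}\label{pend}
For either solution, for $n_0\le n\le\bar n$ and $0\le t\le1$,
\begin{equation}\label{pendulum}
|\dot\theta-\nu|\le\eta,\qquad|\dot\nu-\mu^2\sin\theta|\le\eta,\qquad|\theta(0)-\xi_n|+|\nu(0)|\le\eta .
\end{equation}
Moreover,
\begin{equation}\label{phases}
\phi_{N+a}(t)=\Omega_{N+a}t+\varkappa_a\theta(t)+O(\eta),\qquad\phi_{M\pm d^2}(t)=\phi^0_{M\pm d^2}+\Omega_{M\pm d^2}t+O(\eta).
\end{equation}
\end{Lemma}

\begin{proof}
We claim that
\begin{equation}\label{red}
\begin{gathered}
\dot\phi_{N+a}=(N+a)^3+\tfrac13(\cK\hat J)_a+e_a,\qquad\frac{d}{dt}\hat J_a=-\frac\tau{108}N^2\alpha^6\ell_a\sin\theta+e_a',\\
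|e_a|+|e_a'|\lesssim N^{-1/35}.
\end{gathered}
\end{equation}
Let $k=N+a$. By (\ref{yeq}), the error $e_a$ consists of three terms. They are $\Im(\cR_k/y_k)=O(N^{-\sigma}/\alpha)$, the part of $\omega_k$ coming from outside the cluster, which is $O(N^{1-2\sigma})$, and the correction $\hat J-J=O(N\alpha^6)$. By (\ref{Jeq}) and Lemma \ref{sextic}, $e_a'$ consists of the following terms.
\begin{enumerate}
\item[(i)] The term $2k\Re(\bar y_kE_k)=O(N^{1-s-0.7})=O(N^{-1/30+\epsilon})$.
\item[(ii)] The term $2k\Re\big(\bar y_k(Q_k(y)-Q_k(y^c))\big)$. The $n$th pair and the lower blocks do not enter $Q_k$. The higher blocks have $H^{s_0}$ norm at most $N^{-500}$. The rest of $y$ is bounded in $H^\sigma$. By (\ref{Q}) this term is $O(N^{2-5s-\sigma})$.
\item[(iii)] The term $k\mathcal P_a'=O(N\alpha^6)$, and the error $O(N^{2-1/4}\alpha^6)$ made in replacing $kN|\cM|$ by $N^2\alpha^6$.
\item[(iv)] The terms in which the time derivative of $k\mathcal P_a^\flat$ produces the nonlinear part of (\ref{yeq}). They are $O(N\alpha^6\cdot N\alpha^2)$.
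\end{enumerate}
This proves (\ref{red}). As $y(0)-\varphi$ is bounded in $H^{0.9}$, the initial actions and phases in the block equal $\cJ_k$ and $\phi_k^0$ up to $O(N^{-1/5})$. Now (\ref{pendulum}) follows from (\ref{red}) and (\ref{tune}).

By (\ref{red}), $\hat J_a=\cJ_{N+a}+\ell_aS(t)+O(\eta)$ with a function $S$ independent of $a$. Hence
\[
\dot\phi_{N+a}=\Omega_{N+a}+\tfrac13(\cK\ell)_aS+O(\eta),\qquad\dot\theta=\tfrac13(\ell\cdot\cK\ell)S+O(\eta).
\]
Eliminating $S$ gives the first formula in (\ref{phases}). For $k$ in the pair, $|\dot J_k|\lesssim M^{1-\sigma}\alpha'\le\eta$ and $|\cR_k/y_k|\lesssim M^{-\sigma}/\alpha'\le\eta$. The part of $\omega_k$ coming from outside the pair is $O(M^{1-2\sigma})$. This gives the second formula.
\end{proof}

\begin{Lemma}\label{shoot}
The parameters $\xi_n$ can be chosen so that the solution $u$ satisfies $|\theta_n(t)|\le20\eta_n$ for all $n_0\le n\le\bar n$ and $0\le t\le1$.
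\end{Lemma}

\begin{proof}
Put $X_\pm=\theta\pm\nu/\mu$. By (\ref{pendulum}),
\[
\big|\dot X_\pm\mp\mu X_\pm\big|\le\mu|\theta|^3+2\eta,\qquad|X_\pm(0)-\xi_n|\le\eta .
\]
Let $t^*_n$ be the first time at which $|X_+|\ge10\eta$, and let $t_n^*=1$ if there is none. Up to this time $|X_-|\le30\eta$, because $|X_-|$ is decreasing whenever it reaches that value. Consequently $|X_+|$ has positive derivative at $t_n^*$ whenever $|X_+(t_n^*)|=10\eta$.

It follows that $X_+(t_n^*)$ is a continuous function of $(\xi_{n_0},\dots,\xi_{\bar n})$. It is positive on the face $\xi_n=20\eta_n$ and negative on the face $\xi_n=-20\eta_n$. By the Poincar\'e--Miranda theorem, these functions have a common zero. There $t_n^*=1$ for every $n$.
\end{proof}

We fix such parameters. The next lemma computes the force that a block exerts on the lower frequencies.

\begin{Lemma}\label{force}
Let $n_0<n\le\bar n$ and $m=N_--2$. There is a real trigonometric polynomial $W(t)$ of mean zero such that
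\begin{gather*}
LW+\cN(W)=2\Re(f_me^{imx})+O(N^{-1.6}),\qquad W=P_{\le N_-^2}u+O(N^{-1/2}),\\
f_m=i\gamma\,y_{M+d^2}\,\bar y_{M-d^2}\,y_{N-1}\,\bar y_{N+1},
\end{gather*}
where $\gamma=\gamma_n\sim N_-^{-2}$ is a positive constant. The same holds for $\tilde u$ with a function $\tilde W$, and $\tilde W(0)-W(0)=O(N^{-1.6})$. The errors are measured in $H^{10}$.
\end{Lemma}

\begin{proof}
\emph{Step 1: reduction to finitely many modes.} The function
\[
\fm_n(k)=1+\operatorname{dist}(k,M_n\Z)/N_{n-1}
\]
is a weight, and $\fm_n\le3$ on the spectrum of the data. Let
\[
\Sigma=\{k:\ |k|\le NN_-,\ \operatorname{dist}(k,M\Z)\le N_-^2\}.
\]
Apply Lemma \ref{persist}(b) to $\fm_n$ and $\fm_{n+1}$ with $r=1000A$, and use the $H^s$ bound for $|k|>M_{n+1}/2$. We find that $u$ and $v$ are $O(N^{-500})$ in $H^{s_0}$ outside $\Sigma$. This remains true if both thresholds in $\Sigma$ are divided by $10$.

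Let $v'=P_\Sigma v$ and $u'=v'-b(v')$. Then $u'$ has degree at most $N^2$, and $\|u'-u\|_{H^{s_0}}\lesssim N^{-500}$. Denote the right side of (\ref{veq}) by $Y(v)\in\A^{-0.9}$. By Lemma \ref{class}, with the weights $\fm_n$ and $1+|k|/N$,
\[
Lv'-Y(v')=P_\Sigma\big(Y(v)-Y(v')\big)-(1-P_\Sigma)Y(v')=O(N^{-500})\quad\text{in }H^{-0.9}.
\]
By (\ref{ident}), the Fourier coefficients of $Lu'+\cN(u')$ on $\Sigma$ are $O(N^{-400})$.

Let $U$ and $H$ be the parts of $P_\Sigma u'$ with $0<|k|\le N_-^2$ and with $|k|\ge M/2$. Let $P^\circ$ be the projection onto $0<|k|\le N_-^2$. Below we omit errors $O(N^{-300})$. Because of the margin in the thresholds, these include the errors made by inserting or dropping $P_\Sigma$ in products. We write $O_*(X)$ for a function with at most $N_-^C$ nonzero Fourier coefficients, each bounded by $N_-^CX$, where $C$ is an absolute constant. Thus $U=O_*(1)$ and $H=O_*(N^{-1/3})$.

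\emph{Step 2: averaging.} The symmetric symbol of $\cN$ is $\frac{ik}2\big(1+\frac{2-k_1k_2}{1+k^2}\big)$. It equals $\frac i2k_2+O(N_-^4/M)$ if $k_1$ is a frequency of $U$ and $k_2$ is a frequency of $H$. It is $O(N_-^CN)$ if $k_1,k_2,k$ are all high. Hence
\begin{equation}\label{LH}
LH=-UH_x-P_{>M/2}\cN(H)+O_*(N^{-4/3})=O_*(N^{2/3}).
\end{equation}
Put $\rho=P^\circ(H^2)$, $g=\frac16K\rho$ and $W_0=U+g$. We have $LU=-\cN(U)-P^\circ\cN(H)$. Applying (\ref{Leib}) to $H^2$, we obtain
\begin{equation}\label{W0}
LW_0=-\cN(W_0-g)-\tfrac12\rho_x-K\rho_x+\tfrac13KP^\circ(HLH).
\end{equation}

Call a term \emph{negligible} if it has the form $\partial_t\zeta+\zeta'$ with $\zeta,\zeta'=O_*(N^{-5/3})$. By (\ref{LH}), a monomial $\mathcal H$ of degree $l$ in the coefficients of $H$, with linear frequency $\Omega\ne0$, satisfies
\begin{equation}\label{ibp}
\mathcal H=\partial_t\big(\mathcal H/(i\Omega)\big)+O_*\big(N^{1-l/3}/|\Omega|\big).
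\end{equation}
The monomials of $\rho$ have $|\Omega|\gtrsim M^2$. So the terms linear in $\rho$ are negligible. This remains true when they are multiplied by coefficients of $W_0$, since $\partial_tW_0=O_*(N^{1/3})$ by (\ref{W0}). The cubic term $P^\circ(HP_{>M/2}\cN(H))$ has coefficients $O(N_-^CN)$ and $|\Omega|\gtrsim M^3$, so it is negligible too. By (\ref{LH}), we are left with
\[
P^\circ(HLH)=-\tfrac12\big((W_0-g)\rho_x\big)^\circ+\text{negligible}.
\]
Since $\rho=6(g-g_{xx})$, it follows that, up to negligible terms,
\begin{equation}\label{quartic}
LW_0+\cN(W_0)=-\cN(g)+K\big(g(g-g_{xx})_x\big)=-\px K(g^2-g_x^2).
\end{equation}

\emph{Step 3: the resonant term.} By (\ref{apriori}), the coefficients of $H$ outside the $n$th block are $O_*(N^{-2/3})$. Inside the block they equal $y_k+O_*(N^{-0.9})$. So in the quartic expression (\ref{quartic}) we may keep only the block, with error $O_*(N^{-5/3})$.

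The cluster contributes to $g$ the spatial frequencies $0<|j|\le4$, with linear frequencies $3N^2j+O(N)$. The pair contributes $j=\pm N_-$, with linear frequencies $\pm(6N^2+2d^6)$. Consider a product of two such terms with nonzero total spatial frequency. It has $|\Omega|\gtrsim N^2$, and is negligible by (\ref{ibp}), unless the two spatial frequencies are $\pm(N_-,-2)$. In the latter case the two factors are, up to conjugation,
\[
\tfrac13K_{N_-}y_{M+d^2}\bar y_{M-d^2}\qquad\text{and}\qquad\tfrac13K_2\,y_{N-1}\bar y_{N+1}.
\]
The symbol of $g^2-g_x^2$ is $1+j_1j_2$. So we obtain $f_m$ with $\gamma=\frac29m(2N_--1)K_mK_{N_-}K_2$.

Finally let $W=W_0-\zeta$, where $\partial_t\zeta+\zeta'$ is the sum of all the negligible terms. We may take $\zeta$ real and of mean zero. All these functions have degree at most $N_-^3$, so for large $A$ the errors are as stated. Since $\delta\varphi=O(N^{-500})$ in $H^{s_0}$, we have $\delta W_0(0)=O(N^{-300})$. This gives the assertion about $\tilde W(0)-W(0)$.
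\end{proof}

\begin{Lemma}\label{fall}
For each $n_0\le n\le\bar n$ there is a first time $t_n$ at which $|\tilde\theta_n|=1$, and
\[
t_n\le C\mu_n^{-1}\log N_{n+1},
\]
with $C$ independent of $n$ and $\bar n$.
\end{Lemma}

\begin{proof}
We argue by descending induction on $n$. If $n=\bar n$, let $W=u$ and $\tilde W=\tilde u$. Otherwise let $W,\tilde W$ be given by Lemma \ref{force} for the block $n+1$. Then $\|W-u\|_{H^{s_0}}\le N^{-500}$, and $W$ satisfies (\ref{apriori}) with $\varphi$ restricted to the blocks up to the $n$th. The same holds for $\tilde W$.

In this proof $y,\hat J,\theta,\nu$ are formed from $\Psi(W)$, and differences are taken between $\tilde W$ and $W$. The phases in the $n$th cluster differ from those of $u$ and $\tilde u$ by $O(N^{-400})$. We work on the part of $[0,1]$ before $t_n$. There
\[
\sin\tilde\theta-\sin\theta=q(t)\,\delta\theta\qquad\text{with}\quad\tfrac12\le q\le1 .
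\]

\emph{Step 1: the equations for the difference.} Let $y^\perp$ be the part of $y$ outside the clusters $n_0,\dots,n$. It is bounded in $H^{2/5}$. Put
\[
D=\|\delta y\|_{H^s}+\|\delta y^\perp\|_{H^{2/5}}+\sup_k|\delta J_k|,
\]
where $\hat J$ is used in place of $J$ on the $n$th cluster. Then $\sup_k|\delta\omega_k|+\|\delta\cR\|_{H^\sigma}\lesssim D$. On the $n$th cluster, $|\delta y_k|/\alpha+|\delta\theta|\lesssim N^\epsilon D$ and $|\delta|y_k||/\alpha\lesssim N^{-1/4}D$.

We first leave aside the forcing term in (\ref{yeq}). The first two terms of $D$ then grow at a rate $O(D)$, since $\omega_k$ is real. By (\ref{Jeq}), outside the clusters $|\delta\dot J_k|\lesssim\jb k^{3/5-\sigma}D\lesssim D$. On the lower clusters $|\delta\dot J_k|\lesssim N_-^{6\epsilon}D$. On the $n$th cluster we use (\ref{red}), and we claim that
\[
|\delta e_a|+|\delta e_a'|\lesssim N^{-1/35}D .
\]
Indeed, the part of $\omega_k$ from outside the cluster changes by $O(N^{3/5-\sigma}D)$. The term (i) changes by $O(N^{1-s-0.7}D)$. Each term in (ii) contains $y^\perp$ or $\delta y^\perp$, so by (\ref{Q}) the term (ii) changes by $O(N^{8/5-5s}D)$. The remaining errors change by $O(N^{-1/5}D)$, by their explicit form and the bounds just listed.

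We now add the forcing. Let $n<\bar n$ and $m=N-2$, and put
\[
\ff=\tfrac23|(\cK\ell)_{-2}|\,m\,\alpha_n\gamma_{n+1}(\alpha_{n+1}\alpha_{n+1}')^2\ge N_+^{-3/2}.
\]
The forces $f,\tilde f$ are $O(N_+^{-1})$ in $H^{10}$, and $\|\delta f\|_{H^s}+|\delta f_m|/\alpha\le N^{-1/4}\ff$. Recall that $D\Psi-\mathrm{id}$ maps $H^{s_0}$ to $H^{0.9}$ and is Lipschitz. So the forcing adds $2m\Re(\bar y_m\delta f_m)$ to the derivative of $\delta\hat J_{-2}$. All its other contributions to the derivatives of $D$, $\delta\hat J$ and $\delta\theta$ are $O(\eta(D+\ff))$.

We compute the main contribution from (\ref{phases}), the second condition in (\ref{tune}), and Lemma \ref{shoot}. Up to relative errors $O(\eta)$, the product $\bar y_mf_m$ is a positive constant, and $\bar y_m\tilde f_m$ is the same constant times $\exp(-2i\varkappa_1\tilde\theta_{n+1})$. Here $\tilde\theta_{n+1}$ is the angle of $\tilde u$. Since $(\cK\ell)_{-2}<0$, the contribution to $\delta\dot\nu$ is $\ff\,\Xi+O(\eta\ff)$, where
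\[
\Xi(t)=1-\cos\big(2\varkappa_1\tilde\theta_{n+1}(t)\big)\ge0 .
\]
Initially $D+|\delta\theta|+|\delta\nu|\lesssim\eta\ff$, by Lemma \ref{force}. We set $\nu_0=0$ in this case.

If $n=\bar n$ there is no forcing. We put $\Xi=0$ and $\ff=\nu_0=\delta\nu(0)$. By the definition of $\tilde\varphi$ and Lemma \ref{main}(a), $\ff$ is positive and of size $N^{-599}\alpha$. Also $D(0)\lesssim\ff$ and $|\delta\theta(0)|\le\eta\ff$.

In both cases $\bar D=D+\ff$ satisfies, in the sense of upper derivatives,
\begin{equation}\label{cone}
\begin{gathered}
\delta\dot\theta=\delta\nu+O(\eta\bar D),\qquad\delta\dot\nu=\mu^2q\,\delta\theta+\ff\,\Xi+O(\eta\bar D),\\
\frac d{dt}\bar D\le N_-^{7\epsilon}\bar D+C\mu^2|\delta\theta| .
\end{gathered}
\end{equation}
By our choice of parameters, $N_-^{7\epsilon}\ll\mu$ and $\eta\,\mu\,\mu_{n+1}^3\ll1$.

\emph{Step 2: the initial push.} If $t_n\le1/\mu$ there is nothing to prove. Otherwise Gronwall's inequality gives $\bar D\lesssim\ff$ on $[0,1/\mu]$. On this interval $(\mu\,\delta\theta,\delta\nu)$ is therefore within $O(\mu\eta\ff)$ of $(\mu x,\dot x)$, where
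\[
\ddot x=\mu^2qx+\ff\,\Xi,\qquad x(0)=0,\quad\dot x(0)=\nu_0 .
\]
All terms here are nonnegative, so $\dot x(t)\ge\nu_0+\ff\int_0^t\Xi$.

If $n<\bar n$, the induction hypothesis gives $t_{n+1}\le1/(4\mu)$. By (\ref{pendulum}), $|\dot{\tilde\theta}_{n+1}|\lesssim\mu_{n+1}^2$. So $|\tilde\theta_{n+1}|$ needs a time $\gtrsim\mu_{n+1}^{-2}$ to pass from $\frac12$ to $1$, and $\int_0^{t_{n+1}}\Xi\gtrsim\mu_{n+1}^{-2}$. In both cases we conclude that
\[
\delta\nu\gtrsim\mu_{n+1}^{-2}\ff\quad\text{and}\quad\mu\,\delta\theta\gtrsim\mu_{n+1}^{-2}\ff\qquad\text{at }t=1/\mu .
\]

\emph{Step 3: exponential growth.} Put $X=\delta\nu+\mu\,\delta\theta$. At $t=1/\mu$ we have
\[
\delta\nu>0,\qquad\delta\theta>0,\qquad\bar D<\mu_{n+1}^3X .
\]
While these inequalities hold, (\ref{cone}) gives $\dot X\ge\mu X/3$. None of them can be the first to fail. If $\delta\theta=0$, then $\delta\dot\theta\ge X/2>0$. If $\delta\nu=0$, then $\delta\dot\nu\ge\mu X/3>0$. If $\bar D=\mu_{n+1}^3X$, then $\frac d{dt}\bar D\le\mu\bar D/4$, so $\bar D/X$ is decreasing.

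Hence $X(t)\ge N_+^{-2}e^{(\mu t-1)/3}$ for $1/\mu\le t\le\min(t_n,1)$. On the other hand $X\lesssim N$ by (\ref{apriori}). This forces $t_n\le C\mu^{-1}\log N_+<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
At time $t_n$ we have $|\tilde\theta_n|=1$ and $|\theta_n|\le20\eta_n$. By (\ref{phases}), the arguments of $\tilde y_{N_n+1}$ and $y_{N_n+1}$ then differ by $\pm\varkappa_1+O(\eta_n)$. Since $y-u$ is bounded in $H^{0.9}$, it follows that
\begin{equation}\label{sep}
\sup_{0\le t\le T_n}\big|\tilde u_{N_n+1}(t)-u_{N_n+1}(t)\big|\ge c\,\alpha_n,\qquad T_n=C\mu_n^{-1}\log N_{n+1},
\end{equation}
for all $n_0\le n\le\bar n$. The constants $c>0$ and $C$ do not depend on $n$ or $\bar n$.

Now let $\bar n\to\infty$. The data lie in a compact subset of $H^s$, because the $n$th block has norm $O(N_n^{-\epsilon/2})$. Also $\tilde\varphi-\varphi\to0$ in $H^s$. Along a subsequence both families of data converge to the same limit, whose norm is as small as we wish if $n_0$ is large. By Lemma \ref{persist}, along a further subsequence both families of solutions converge in $C([0,1];H^s)$. The two limits satisfy (\ref{sep}) for every $n\ge n_0$. Since $T_n\to0$, they differ on every interval $[0,T]$.
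\end{proof}

\end{document}
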